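\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

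\title[Sharp $L^\infty$-threshold for the sinh-Gordon model]{Invariant Gibbs dynamics for the hyperbolic sinh-Gordon model up to the sharp $L^\infty$-threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic damped sinh-Gordon and Liouville wave equations on the two-dimensional torus. In the defocusing case we prove almost sure global well-posedness and invariance of the Gibbs measure for $\be^2<(16-8\sqrt3)\pi\approx2.14\pi$. The earlier ranges, due to Forlano and Zine, were $\be^2<\frac{2\pi}{11}$ for the sinh-Gordon model and $\be^2<\frac{6\pi}5$ for the Liouville model. Up to the endpoint, our range is optimal for solutions that are bounded perturbations of the linear evolution: above it such solutions almost surely do not exist, and the focusing Liouville model has no mild solution even without the boundedness requirement. For the defocusing models we also construct stationary weak solutions, without uniqueness, in the whole subcritical range $\be^2<8\pi$. The main tool is a factorization of space-time Gaussian multiplicative chaos that confines its heavy tails to a single random variable.
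\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The sinh-Gordon model}
Let $\T^2=(\R/2\pi\Z)^2$ and $\cL=\partial_t^2+\partial_t+1-\Delta$. This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
\cL u+\be\big(\iota_+e^{\be u}-\iota_-e^{-\be u}\big)=\sqrt2\,\xi,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\qquad (t,x)\in\R_+\times\T^2,
\end{equation}
where $\xi$ is a space-time white noise, $\be>0$, and $\iota_\pm\in\R$ with $\iota_+\ne0$. The choice $\iota_+=\iota_-$ gives the sinh-Gordon model and $\iota_-=0$ gives the Liouville model. We call \eqref{eq} \emph{defocusing} if $\iota_+>0$ and $\iota_-\ge0$. It is then the canonical stochastic quantization equation \cite{RSS} of the corresponding Euclidean field theory. After renormalization, the exponentials become Gaussian multiplicative chaos (GMC) measures \cite{Kahane}, which are non-trivial for $\be^2<8\pi$.

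For the parabolic version of \eqref{eq}, the perturbative theory begun by Garban \cite{Garban} reaches $\be^2<\frac{8\pi}{3+2\sqrt2}\approx1.37\pi$; see Oh, Robert, and Wang \cite{ORW}. The defocusing parabolic problem has been solved for all $\be^2<8\pi$, by Hoshino, Kawabi, and Kusuoka \cite{HKK} for the Liouville model and by Chevyrev and Hofstetter \cite{CH} for the sinh-Gordon model. These two works use the maximum principle and Kato's inequality, neither of which is available for waves.

The first hyperbolic result is in \cite{ORW}, and treats the defocusing Liouville model for $\be^2<\frac{32-16\sqrt3}{5}\pi\approx0.86\pi$. Forlano and Zine \cite{FZ} then combined the explicit wave kernel with the positivity of the GMC to solve \eqref{eq} with a remainder in $L^\infty_{t,x}$. They obtained local well-posedness for $\be^2<\frac{6\pi}5$. They obtained global well-posedness and invariance of the Gibbs measure in the same range for the defocusing Liouville model, and for $\be^2<\frac{2\pi}{11}\approx0.18\pi$ for the defocusing sinh-Gordon model.

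We extend all three results of \cite{FZ} to the range
\begin{equation}\label{range}
0<\be^2<\be_*^2:=(16-8\sqrt3)\pi\approx2.14\pi,
\end{equation}
and we show that no theory with a bounded remainder can go past $\be_*^2$.

\subsection{Setup and main results}
We use the renormalization of \cite{FZ}. Let $\mu_1$ be the centered Gaussian measure on distributions on $\T^2$ with covariance $(1-\Delta)^{-1}$, let $\mu_0$ be the white noise measure, and put $\vec\mu_1=\mu_1\otimes\mu_0$. Write $\cH^s=H^s(\T^2)\times H^{s-1}(\T^2)$ and $\vec u=(u,\partial_tu)$. The noise is $\xi=\partial_t\cB$, where $\cB$ is a cylindrical Wiener process on $L^2(\T^2)$ with law $\mathbb P$.

Fix a smooth even function $\chi:\R^2\to[0,1]$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. For $N\ge1$, let $\Pi_N$ be the Fourier multiplier with symbol $\chi_N(n)=\chi(n/N)$, and let $\sigma_N=\int(\Pi_N\phi(x))^2d\mu_1(\phi)$. Define
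\[
M_N^\pm(\phi)=e^{\pm\be\Pi_N\phi-\frac{\be^2}2\sigma_N},\qquad F_N=\be(\iota_+M_N^+-\iota_-M_N^-).
\]
For $N\in\N$, the truncated equation is
\begin{equation}\label{eqN}
\cL u_N+\Pi_NF_N(u_N)=\sqrt2\,\xi,\qquad \vec u_N(0)=(u_0,u_1).
\end{equation}
In the defocusing case, its Gibbs measure is
\[
d\vec\rho_N=Z_N^{-1}\exp\Big(-\int_{\T^2}\big(\iota_+M_N^++\iota_-M_N^-\big)(u_0)\,dx\Big)d\vec\mu_1.
\]
For $\be^2<8\pi$, the functions $M_N^\pm$ converge to random measures $M^\pm$, and $\vec\rho_N$ converges in total variation to a measure $\vec\rho$ equivalent to $\vec\mu_1$; see Lemma~\ref{L:GMC}. We put $F=\be(\iota_+M^+-\iota_-M^-)$. Unless we say otherwise, probabilities refer to $\PP=\vec\mu_1\otimes\mathbb P$.

Let $\Psi$ solve $\cL\Psi=\sqrt2\xi$ with data $(u_0,u_1)$, and set
\[
\Psi_N=\Pi_N\Psi,\qquad\Theta_N^\pm(t)=M_N^\pm(\Psi(t)),\qquad\Theta^\pm(dt\,dx)=M^\pm(\Psi(t))(dx)\,dt.
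\]
As in \cite{B96,DPD}, we write $u_N=\Psi+v_N$. Let $\cI$ be the Duhamel operator of $\cL$, given by \eqref{K} below, and let
\[
\cN(v;\Theta)=-\be\big(\iota_+e^{\be v}\Theta^+-\iota_-e^{-\be v}\Theta^-\big).
\]
The equation for $v_N$ and its formal limit are
\begin{align}
v_N&=\Phi_N(v_N):=\Pi_N\cI\big[\cN(\Pi_Nv_N;\Theta_N)\big],\label{vN}\\
v&=\Phi(v):=\cI\big[\cN(v;\Theta)\big].\label{v}
\end{align}
We put $D_T=[0,T]\times\T^2$. If $v_N$ blows up by time $T$, we set $\|v_N\|_{L^\infty(D_T)}=\infty$.

Our first result needs no assumption on the signs of $\iota_\pm$.

\begin{theorem}\label{T:local}
Let $0<\be^2<\be_*^2$. Almost surely, there is $T>0$ with the following properties. Equation \eqref{v} has exactly one bounded Borel solution $v$ on $D_T$, and $v$ is continuous. As $N\to\infty$, $v_N\to v$ uniformly on $D_T$. With $u=\Psi+v$, we have $\vec u_N\to\vec u$ in $C([0,T];\cH^{-\eps})$ for every $\eps>0$.
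\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{T:global}
Let $0<\be^2<\be_*^2$ and let \eqref{eq} be defocusing. Then, $\vec\rho\otimes\mathbb P$-almost surely, the conclusions of Theorem~\ref{T:local} hold for every $T>0$. In particular, $\vec u_N\to\vec u$ in $C(\R_+;\cH^{-\eps})$. Under $\vec\rho\otimes\mathbb P$, the law of $\vec u(t)$ is $\vec\rho$ for every $t\ge0$.
\end{theorem}

Both theorems are false above $\be_*^2$.

\begin{theorem}\label{T:sharp}
Let $\be_*^2<\be^2<8\pi$.
\begin{enumerate}
\item[(i)] Almost surely, there is no non-empty open subset of $(0,\infty)\times\T^2$ on which $\cL v=\cN(v;\Theta)$ has a bounded Borel solution in the sense of distributions.
\item[(ii)] For every $T>0$, $\|v_N\|_{L^\infty(D_T)}\to\infty$ in probability.
\item[(iii)] Let $\iota_+<0=\iota_-$. Almost surely, there are no $T>0$ and Borel function $v:D_T\to\R$ such that $e^{\be v}\in L^1(D_T,\Theta^+)$ and \eqref{v} holds $\Theta^+$-almost everywhere.
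\end{enumerate}
\end{theorem}

Thus $\be_*^2$ is the threshold for local solvability of the focusing Liouville model. In the defocusing case, invariant dynamics continue to exist in a weaker sense.

\begin{theorem}\label{T:weak}
Let $0<\be^2<8\pi$, let $\eps>0$, and let \eqref{eq} be defocusing. The laws of $(\vec u_N,\cB)$ under $\vec\rho_N\otimes\mathbb P$ are tight on $C(\R_+;\cH^{-\eps}\times H^{-2})$. Under every limit point, the following hold. The process $\vec u$ is stationary with marginals $\vec\rho$. The process $\cB$ is a cylindrical Wiener process whose increments after time $t$ are independent of $(\vec u,\cB)|_{[0,t]}$. Almost surely,
\[
\cL u+F(u)=\sqrt2\,\partial_t\cB
\]
in the sense of distributions on $(0,\infty)\times\T^2$.
\end{theorem}

\begin{remark}
We do not prove uniqueness of the solutions in Theorem~\ref{T:weak}, or convergence of the whole sequence $u_N$, when $\be_*^2\le\be^2<8\pi$. Theorem~\ref{T:sharp} does not exclude such convergence in the defocusing case; it shows that a proof above $\be_*^2$ has to handle unbounded remainders. We also do not decide whether Theorems~\ref{T:local} and~\ref{T:global} hold at $\be^2=\be_*^2$.
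\end{remark}

\subsection{Overview of the proofs}
Throughout the paper we put
\begin{equation}\label{alpha}
\ld=\frac{\be}{\sqrt{2\pi}},\qquad\alpha=\sqrt6\,\ld-\frac{\ld^2}2.
\end{equation}
The condition $\be^2<8\pi$ reads $\ld<2$. In this range $\alpha$ increases with $\ld$. It equals $2$ when $\ld=\sqrt6-\sqrt2$, that is, when $\be^2=\be_*^2$.

\medskip\noindent
$\bullet$ \emph{The threshold.}
From \cite{FZ} we take the idea of solving \eqref{v} in $L^\infty$ through the explicit kernel and the positivity of $\Theta^\pm$. From \cite{Zine} we take the fact that $\Psi$ is logarithmically correlated in all three space-time variables. Heuristically, the largest mass that $\Theta^\pm$ gives to a space-time cube of side $\ell$ is then about $\ell^{3-\alpha}$. The wave kernel has size $\ell^{-1}$ at scale $\ell$, so a bounded remainder should require $\alpha\le2$. The same count in parabolic dimension $4$ gives the number $\frac{8\pi}{3+2\sqrt2}$ mentioned above; compare \cite{Garban}.

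\medskip\noindent
$\bullet$ \emph{A factorization of the GMC.}
The wave kernel is singular on a whole cone, and we must control all translates of this cone at once. A Sobolev embedding does this at the cost of more than six moments, which leads to the condition $\be^2<\frac{6\pi}5$ in \cite{FZ}. We prove instead that
\[
\int f\,\Theta_N^\pm\le G\cdot Y(f),\qquad f\ge0,
\]
where the heavy-tailed variable $G$ does not depend on $f$, and $Y(f)$ has as many moments as we wish. Taking a supremum over cones then costs almost nothing.

The proof iterates a dichotomy. Either one subcube carries a fixed fraction of the mass of a cube, or the mass is controlled by an integral over well-separated points, which is a Gaussian computation. This is in the spirit of the broad-narrow decomposition of Bourgain and Guth \cite{BG}. The principle that discarding very thick points improves the moments of a GMC is classical \cite{Kahane,Ber}. For uniform estimates on a GMC along families of curves, see Falconer and Jin \cite{FJ}.

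\medskip\noindent
$\bullet$ \emph{The global argument.}
We use Bourgain's invariant measure argument \cite{B94}, restarting the stochastic convolution from $\vec u_N(j\tau)$ after each step of length $\tau$. This needs no exponential integrability. It suffices that one step fails with probability $o(\tau)$, and the tail of $G$ gives this whenever $\alpha<2$. For this reason the local and global ranges agree.

\medskip
Section~\ref{S:prelim} fixes notation and recalls two known results. Section~\ref{S:det} contains the kernel estimates and Section~\ref{S:sto} the probabilistic estimates. Theorems~\ref{T:local}, \ref{T:global}, and~\ref{T:weak} are proved in Section~\ref{S:wp}, and Theorem~\ref{T:sharp} in Section~\ref{S:ill}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}
For $z=(t,x)\in\R\times\R^2$ we put $|z|=|t|+|x|$. Objects on $\R_+\times\T^2$ are identified with their periodic lifts. A measure on $D_T$ is extended by zero in time, and $*$ denotes convolution on $\R^3$. Weak convergence of measures on $D_T$ means convergence against $C(D_T)$. Implicit constants may depend on $\be,\iota_\pm,\chi$, on fixed exponents, and on an upper bound for $T$. They never depend on $N$.

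A \emph{dyadic number} is a number $2^{-j}$ with $j\in\Z$, $j\ge0$. A \emph{dyadic cube} is a set $q=z_q+[0,\ell)^3$, where $\ell=\ell(q)$ is dyadic and $z_q\in\ell\Z^3$. The concentric cube of side $3\ell$ is denoted by $3q$. For a Borel function $f\ge0$ on $\R^3$ we use the Morrey norm
\[
\|f\|_{\mathcal M^a}=\sup_{q\text{ dyadic}}\ell(q)^{-a}\int_qf\,dz.
\]

The substitution $u=e^{-t/2}y$ turns $\cL$ into the Klein-Gordon operator with mass $\frac{\sqrt3}2$. Hence $\cI\nu=K*\nu$, where
\begin{equation}\label{K}
K(t,x)=e^{-t/2}\cos\Big(\tfrac{\sqrt3}2\sqrt{t^2-|x|^2}\Big)W(t,x),\qquad W(t,x)=\frac{\ind_{\{|x|<t\}}}{2\pi\sqrt{t^2-|x|^2}}.
\end{equation}
In particular $|K|\le W$, and $K\gtrsim t^{-1}$ when $|x|<t\le1$.

The operator $\Pi_N$ is convolution on $\R^2$ with an $L^1$-normalized dilate of a fixed Schwartz function. Therefore the $\Pi_N$ are uniformly bounded on $C(D_T)$ and converge strongly to the identity.

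\subsection{Two known results}
The first is a uniform version of the moment bounds for the GMC.

\begin{lemma}\label{L:mom}
Let $d\in\{2,3\}$, $0<b^2<2d$, and $A\ge0$. Let $p<0$ or $1\le p<2d/b^2$. Let $Z$ be a centered Gaussian field on the unit cube of $\R^d$ that is either continuous or constant on the cells of a dyadic grid. Suppose that, for some $\eps\in(0,1]$,
\[
\E[Z(y)Z(y')]\le-b^2\log(|y-y'|+\eps)+A.
\]
Then $\E\big(\int e^{Z(y)-\frac12\E Z(y)^2}dy\big)^p\le C(d,b,A,p)$.
\end{lemma}

For the martingale approximations of one fixed log-correlated field, this follows from Jensen's inequality and the finiteness of the positive \cite{Kahane} and negative \cite{RoV} moments of the limit. The general case follows from Kahane's convexity inequality, applied to $x^p$ if $p\ge1$ and to $e^{-sx}$, $s>0$, if $p<0$. These three results are stated in \cite[Section~2.1]{RV}.

The second concerns \eqref{eqN}, which decouples into a finite-dimensional Langevin equation and a linear equation; see \cite[Section~5.2]{FZ} and \cite{GKOT}.

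\begin{lemma}\label{L:finite}
Under $\PP$, the process $\vec\Psi$ is stationary, and it belongs to $C(\R_+;\cH^{-\eps})$ for every $\eps>0$. In the defocusing case, \eqref{eqN} almost surely has a unique global solution, and the resulting Markov process leaves $\vec\rho_N$ invariant.
\end{lemma}

\section{Analytic estimates}\label{S:det}

\subsection{Kernel estimates}
We decompose $W$ according to the distance to the light cone. For $\dl>0$, let
\[
w_\dl(t,x)=\dl^{-\frac12}(|t|+\dl)^{-\frac12}\,\ind_{\{||t|-|x||<2\dl\}}.
\]
This function is bounded by $\dl^{-1}$ and is lower semicontinuous.

\begin{lemma}\label{L:w}
\textup{(i)} If $|z-z'|\le\dl$, then $w_\dl(z)\les w_{2\dl}(z')$.

\textup{(ii)} For dyadic $\dl$, we have $W\ind_{\{t-|x|<2\dl\}}\le\sum_{\dl'\le\dl}w_{\dl'}$, where $\dl'$ is dyadic. Also, $W\le1$ where $t-|x|\ge2$.

\textup{(iii)} If $\frac32\le a\le2$, then $\|w_\dl(z-\cdot)\|_{\mathcal M^a}\les\dl^{2-a}$, uniformly in $z$.
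\end{lemma}

\begin{proof}
Part (i) follows from the triangle inequality. If $\dl'\le t-|x|<2\dl'$, then $t^2-|x|^2\ge\dl't\ge\frac12\dl'(t+\dl')$. This gives the first claim in (ii), and the second is clear.

For (iii), let $q$ be any cube of side $\ell$. If $\ell\le\dl$, then $\int_qw_\dl\le\ell^3\dl^{-1}\le\ell^a\dl^{2-a}$. Now let $\ell>\dl$. On the support of $w_\dl$ we have $|x|\le2(|t|+\dl)$, and for each $x$ the variable $t$ ranges over a set of length at most $8\dl$. The integral of $|x|^{-1/2}$ over a square of side $\ell$ is $O(\ell^{3/2})$. Hence $\int_qw_\dl\les\dl^{1/2}\ell^{3/2}\le\ell^a\dl^{2-a}$.
\end{proof}

\subsection{Estimates on the Duhamel operator}
Fix $\theta\in(0,1)$; its value is chosen in \eqref{param}. For a finite signed measure $\nu$ on $D_T$, define
\[
[\nu]_T=\sup_{\dl\text{ dyadic}}\ \sup_{z\in D_T}\ \dl^{-\theta}\,(w_\dl*|\nu|)(z).
\]
Taking $\dl=1$ shows that $|\nu|(D_T)\les[\nu]_T$. For $\Lambda\ge1$, put $\|g\|_\Lambda=\sup_{D_T}e^{-\Lambda t}|g|$.

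\begin{lemma}\label{L:lin}
\textup{(i)} We have $W*|\nu|\les[\nu]_T$ on $D_T$. For dyadic $\tau\le T$, we have $W*|\nu|\les\tau^\theta[\nu]_T$ on $D_\tau$.

\textup{(ii)} For bounded Borel $g$, we have $\|\cI[g\nu]\|_\Lambda\les\Lambda^{-\theta/2}[\nu]_T\|g\|_\Lambda$.

\textup{(iii)} The set $\{\cI\nu:[\nu]_T\le R\}$ is relatively compact in $C(D_T)$. If $\nu_N\to\nu$ weakly and $[\nu_N]_T,[\nu]_T\le R$, then $\cI\nu_N\to\cI\nu$ uniformly on $D_T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:w}(ii), for dyadic $\dl$,
\begin{equation}\label{near}
\big(W\ind_{\{t-|x|<2\dl\}}\big)*|\nu|\les\dl^\theta[\nu]_T\quad\text{on }D_T.
\end{equation}
Together with the bound on the total mass, this proves (i). Splitting the kernel at $t=\dl$, we get
\[
(e^{-\Lambda t}W)*|\nu|\les(\dl^\theta+e^{-\Lambda\dl})[\nu]_T.
\]
The choice $\dl\sim\Lambda^{-1/2}$ proves (ii).

Let $\psi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The kernel $K^\dl=K\,\psi((t-|x|)/\dl)$ is continuous and is supported in $\{|x|\le t\}$. Both claims of (iii) therefore hold with $K^\dl$ in place of $K$, by the Arzel\`a-Ascoli theorem. By \eqref{near}, $|(K-K^\dl)*\nu|\les\dl^\theta R$ whenever $[\nu]_T\le R$. Letting $\dl\to0$ proves (iii).
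\end{proof}

\section{Stochastic objects}\label{S:sto}

\subsection{The stochastic convolution}
For real $N,N'\ge1$, let $\Gamma_{N,N'}(z-z')=\E[\Psi_N(z)\Psi_{N'}(z')]$. With $\omega_n=(\frac34+|n|^2)^{1/2}$, we have
\begin{equation}\label{Gamma}
\Gamma_{N,N'}(t,x)=\frac{e^{-|t|/2}}{4\pi^2}\sum_{n\in\Z^2}\frac{\chi_N(n)\chi_{N'}(n)}{1+|n|^2}\Big(\cos(t\omega_n)+\frac{\sin(|t|\omega_n)}{2\omega_n}\Big)e^{in\cdot x}.
\end{equation}
The next lemma is essentially \cite[Proposition~5.5]{Zine}. We include a short proof.

\begin{lemma}\label{L:cov}
Let $1\le N\le N'$, $|t|\le1$, and $x\in[-\pi,\pi]^2$. Then
\begin{gather}
\be^2\Gamma_{N,N'}(z)=-\ld^2\log(|z|+N^{-1})+O(1),\label{cov1}\\
|\Gamma_{N,N'}(z)-\Gamma_{N,N}(z)|+|\Gamma_{N',N'}(z)-\Gamma_{N,N}(z)|\les(N|z|)^{-1/2}.\label{cov2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma^R$, $R=1,2,4,\dots$, be the smooth Littlewood-Paley pieces of \eqref{Gamma}. Uniformly in $N$ and $N'$,
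\[
|\Gamma^R(z)-\Gamma^R(0)|\les R|z|,\qquad|\Gamma^R(z)|\les(1+R|z|)^{-1/2}.
\]
The first bound is the mean value theorem. The second is trivial for $R=1$. For $R\ge2$, the summand is a sum of two terms $e^{i(n\cdot x\pm t|n|)}$, each multiplied by a symbol of order $-2$ supported in $|n|\sim R$. Apply Poisson summation. The term at $x$ is $O((1+R|z|)^{-1/2})$ by the dispersive estimate for the wave equation on $\R^2$. The terms at $x+2\pi j$, $j\ne0$, have non-stationary phase and are $O((R|j|)^{-3})$.

For \eqref{cov1}, use the first bound when $R\le R_0:=(|z|+N^{-1})^{-1}$ and the second when $R_0<R\les N$. It remains to note that $\sum_{R\le R_0}\Gamma^R(0)=\frac1{2\pi}\log R_0+O(1)$. Only frequencies $R\gtrsim N$ contribute to the differences in \eqref{cov2}, so the second bound gives \eqref{cov2}.
\end{proof}

For a dyadic cube $q\subset\R_+\times\R^2$, we define the coarse field
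\[
X_q=\Psi_{1/\ell(q)}(z_q).
\]
By \eqref{cov1}, if $\ell=\ell(q)\ge N^{-1}$ and $z\in q$, then
\begin{equation}\label{covX}
\be^2\E X_q^2=\ld^2\log\tfrac1\ell+O(1),\qquad\be^2\E[X_q\Psi_N(z)]=\ld^2\log\tfrac1\ell+O(1).
\end{equation}
The same holds for $z\in3q$ when $\ell\le\frac12$ and $3q\subset\R_+\times\R^2$.

\subsection{The Gaussian multiplicative chaos}
The convergence in the next lemma is well known; see \cite{Kahane,Shamov,HKK}. We recall an argument that applies to our cutoff.

\begin{lemma}\label{L:GMC}
Let $\be^2<8\pi$. There are finite positive measures $M^\pm(\phi)$ on $\T^2$, defined for $\mu_1$-almost every $\phi$, such that
\[
\int\|M_N^\pm-M^\pm\|_{H^{-2}}\,d\mu_1\to0.
\]
Their expectation is the Lebesgue measure. In the defocusing case, $\vec\rho_N\le C\vec\mu_1$ uniformly in $N$, and $\vec\rho_N$ converges in total variation to a measure $\vec\rho$ equivalent to $\vec\mu_1$.
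\end{lemma}

\begin{proof}
We omit the sign $\pm$. Let $\widetilde M_R$ be defined like $M_R$, but with the sharp cutoff to $|n|\le R$ and the corresponding variance. For $N\ge2R$, it is the conditional expectation of $M_N$ given the modes $|n|\le R$. By \eqref{cov1} and Lemma~\ref{L:mom} with $d=2$, the total masses of the martingale $\widetilde M_R$ are bounded in $L^p(\mu_1)$ for some $p>1$. Thus $\widetilde M_R$ has an almost sure weak limit $M$, and $\jb{\widetilde M_R,f}\to\jb{M,f}$ in $L^1(\mu_1)$ for $f\in C(\T^2)$.

The Mehler operators
\[
T_NH(\phi)=\int H\big(\Pi_N\phi+(1-\Pi_N^2)^{1/2}\phi'\big)d\mu_1(\phi')
\]
are contractions of $L^1(\mu_1)$. They fix every function of the modes $|n|\le N/2$, so they converge strongly to the identity. For $R\ge N$, a Gaussian integration gives $T_N\jb{\widetilde M_R,f}=\jb{M_N,f}$. Hence $\jb{M_N,f}=T_N\jb{M,f}\to\jb{M,f}$ in $L^1(\mu_1)$. The $H^{-3/2}$-norm of a positive measure is controlled by its mass, so the convergence in $H^{-2}$ follows.

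In the defocusing case, the exponential in the definition of $\vec\rho_N$ is at most $1$ and converges in probability to a positive limit. Also, $Z_N\ge e^{-4\pi^2(\iota_++\iota_-)}$ by Jensen's inequality. The last claims follow.
\end{proof}

By stationarity, $\E\|\Theta_N^\pm-\Theta^\pm\|_{L^1_TH^{-2}}\to0$, where $L^1_TH^{-2}=L^1([0,T];H^{-2}(\T^2))$. For positive measures, convergence in this space implies weak convergence on $D_T$. In the range \eqref{range} we need an almost sure rate along all integers.

\begin{lemma}\label{L:rate}
Let $\ld^2<\frac32$ and $T>0$. Almost surely, $\sup_{N\in\N}N^{1/16}\|\Theta_N^\pm-\Theta^\pm\|_{L^1_TH^{-2}}<\infty$.
\end{lemma}

\begin{proof}
We omit the sign. Let $N\le N'$. By Lemma~\ref{L:cov}, the second moment of each Fourier coefficient of $\Theta_N(t)-\Theta_{N'}(t)$ is at most a constant times
\[
\int_{\T^2}\big|e^{\be^2\Gamma_{N,N}}-2e^{\be^2\Gamma_{N,N'}}+e^{\be^2\Gamma_{N',N'}}\big|(0,x)\,dx\les\int_{\T^2}|x|^{-\ld^2}(N|x|)^{-\frac12}dx\les N^{-\frac12}.
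\]
Thus $\E\|\Theta_N-\Theta\|^2_{L^1_TH^{-2}}\les N^{-1/2}$. Put $N_m=m^8$. Then $\sum_mm^2\|\Theta_{N_m}-\Theta\|_{L^1_TH^{-2}}^2$ has finite expectation. Almost surely, therefore, $\|\Theta_{N_m}-\Theta\|_{L^1_TH^{-2}}=O(m^{-1})$, and the masses $\Theta_{N_m}(D_T)$ are bounded.

To fill the gaps, we regard $N$ as a real parameter. The Gaussian field $N\partial_N\Psi_N$ has frequencies $N/2\le|n|\le N$. Its variance is $O(1)$, and its increment between $z$ and $z'$ has variance $O(N|z-z'|)$. Kolmogorov's continuity criterion on each of $O(N^3)$ cubes of side $N^{-1}$ gives $\E\|N\partial_N\Psi_N\|_{L^\infty(D_T)}^k\les_kN^3$ for large $k$. Integrating in $N$, we obtain
\[
\Big\|\sup_{N_m\le N\le N_{m+1}}\|\Psi_N-\Psi_{N_m}\|_{L^\infty(D_T)}\Big\|_{L^k(\PP)}\les_km^{-1+24/k}.
\]
By the Borel-Cantelli lemma with $k>50$, this supremum is almost surely $O(m^{-1/2})$. We also have $|\sigma_N-\sigma_{N_m}|\les m^{-1}$ for such $N$. Hence $\Theta_N=(1+O(m^{-1/2}))\Theta_{N_m}$ uniformly on $D_T$. Since $L^1(\T^2)\subset H^{-2}$ and $m^{-1/2}\sim N^{-1/16}$, the lemma follows.
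\end{proof}

\subsection{A factorization of the Gaussian multiplicative chaos}
In the rest of this section we assume \eqref{range}, so that $\alpha<2$ and $\ld^2<8-4\sqrt3<\frac32$. Fix $a',a$ with $\max(\alpha,\frac32)<a'<a<2$, and set
\begin{equation}\label{param}
\theta=\frac{2-a}2,\qquad p=\frac{\sqrt6}\ld>2,\qquad\kappa=p(a'-\alpha)>0.
\end{equation}
Since $-\Psi$ and $\Psi$ have the same law, it is enough to study $\Theta_N:=\Theta_N^+$. For a dyadic cube $q_0\subset\R_+\times\R^2$, define
\[
G(q_0)=\sup_{q\subset q_0\text{ dyadic}}\ell(q)^{a'+\ld^2/2}\,e^{\be X_q}.
\]

\begin{proposition}\label{P:fact}
Let $q_0$ have side $\tau$. Then
\begin{equation}\label{G}
\E\,G(q_0)^p\les\tau^{3+\kappa}.
\end{equation}
Let $k>6/(a-a')$ be an integer, let $N\ge\tau^{-1}$, and let $f\ge0$ be deterministic with $\|f\|_{\mathcal M^a}<\infty$. Then there is a random variable $Y\ge0$ such that
\begin{equation}\label{fact}
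\int_{q_0}f\,\Theta_N\,dz\le G(q_0)\,Y,\qquad\|Y\|_{L^k(\PP)}\le C_k\|f\|_{\mathcal M^a}.
\end{equation}
The constant $C_k$ does not depend on $q_0$, $N$, or $f$.
\end{proposition}

\begin{proof}
We have $p^2\ld^2/2=3$ and $p(a'+\ld^2/2)=6+\kappa$. By \eqref{covX}, $\E e^{p\be X_q}\les\ell(q)^{-3}$. Bounding the supremum by a sum, we get
\[
\E\,G(q_0)^p\les\sum_{\ell\le\tau\text{ dyadic}}(\tau/\ell)^3\,\ell^{6+\kappa}\,\ell^{-3}\les\tau^{3+\kappa}.
\]
This is \eqref{G}. We prove \eqref{fact} in three steps.

\smallskip\noindent
$\bullet$ \textbf{Step 1: concentration or separation.}
Choose a power of two $L$ so large that
\begin{equation}\label{Lchoice}
27k\,L^{3/k-(a-a')}\le\tfrac12.
\end{equation}
Let $\ell_j=\tau L^{-j}$, and let $J\ge0$ be the largest integer with $\ell_J\ge N^{-1}$. Let $\cQ_j$ be the set of the $L^{3j}$ dyadic subcubes of $q_0$ of side $\ell_j$. For $q\in\cQ_j$ with $j<J$, put
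\[
S_q=\{(z_1,\dots,z_k)\in q^k:|z_i-z_{i'}|\ge\ell_{j+1}\text{ for all }i\ne i'\}.
\]
For $q\in\cQ_J$, put $S_q=q^k$. Let $\nu=f\Theta_N\,dz$, and set
\[
s_q=\nu^{\otimes k}(S_q)^{1/k},\qquad m_j=\max_{q\in\cQ_j}\nu(q).
\]

Let $j<J$ and $q\in\cQ_j$. A ball of radius $\ell_{j+1}$ meets at most $27$ cubes of $\cQ_{j+1}$. Given $z_1,\dots,z_{i-1}$, the admissible points $z_i\in q$ therefore have $\nu$-measure at least $\nu(q)-27k\,m_{j+1}$. Integrating one variable at a time gives $s_q\ge\nu(q)-27k\,m_{j+1}$. For $q\in\cQ_J$ we have $s_q=\nu(q)$. By iteration,
\begin{equation}\label{iter}
\nu(q_0)\le\sum_{j=0}^J(27k)^j\max_{q\in\cQ_j}s_q.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 2: moments of the separated part.}
Let $q\in\cQ_j$, $\ell=\ell_j$, and $(z_1,\dots,z_k)\in S_q$. For $i\ne i'$ we have $|z_i-z_{i'}|+N^{-1}\ge\ell/L$. This follows from the separation if $j<J$, and from the choice of $J$ if $j=J$. By \eqref{cov1} and \eqref{covX},
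\begin{align*}
\log\E\Big[e^{-k\be X_q}\prod_{i=1}^k\Theta_N(z_i)\Big]
&=\be^2\sum_{i<i'}\Gamma_{N,N}(z_i-z_{i'})-k\be^2\sum_i\E[X_q\Psi_N(z_i)]+\frac{k^2\be^2}2\E X_q^2\\
&\le\Big(\frac{k(k-1)}2-k^2+\frac{k^2}2\Big)\ld^2\log\frac1\ell+C_k\\
&=-\frac{k\ld^2}2\log\frac1\ell+C_k.
\end{align*}
Define $Y_q=\ell^{-\ld^2/2}e^{-\be X_q}s_q$. We exponentiate the last bound and integrate it against $\prod_if(z_i)$ over $S_q$. This gives
\begin{equation}\label{Yq}
\|Y_q\|_{L^k(\PP)}\les_k\int_qf\,dz\le\ell^a\|f\|_{\mathcal M^a}.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 3: summation.}
By the definition of $G(q_0)$, we have $s_q\le G(q_0)\ell(q)^{-a'}Y_q$. Thus \eqref{iter} gives the first part of \eqref{fact} with
\[
Y=\sum_{j=0}^J(27k)^j\ell_j^{-a'}\max_{q\in\cQ_j}Y_q.
\]
By \eqref{Yq} and \eqref{Lchoice},
\[
\|Y\|_{L^k(\PP)}\les_k\sum_{j\ge0}(27k)^jL^{3j/k}\ell_j^{a-a'}\|f\|_{\mathcal M^a}\le2\|f\|_{\mathcal M^a}.\qedhere
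\]
\end{proof}

\subsection{The Gaussian multiplicative chaos near light cones}

\begin{proposition}\label{P:cone}
Assume \eqref{range}, and let $T\in\N$.
\begin{enumerate}
\item[(i)] $\sup_{N\in\N}\E\,[\Theta_N^\pm]_T<\infty$.
\item[(ii)] For $c>0$, dyadic $\tau$, and $N\ge\tau^{-1}$,
\[
\PP\Big(\sup_{D_\tau}W*(\ind_{D_\tau}\Theta_N^\pm)>c\Big)\les_c\tau^{1+\kappa}.
\]
\item[(iii)] Almost surely, $[\Theta^\pm]_T\le\sup_{N\in\N}[\Theta_N^\pm]_T<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $k>6/(a-a')$ with $67/k<\theta$ and $k\theta\ge1+\kappa$. Let $m\in\N$, let $\dl\le\tau$ be dyadic, and let $N\ge\tau^{-1}$. We claim that
\begin{equation}\label{main}
\begin{gathered}
\sup_{D_{m\tau}}w_\dl*(\ind_{D_{m\tau}}\Theta_N)\le G\,Y_{N,\dl},\\
\E\,G^p\les_m\tau^{1+\kappa},\qquad\|Y_{N,\dl}\|_{L^k(\PP)}\les_m\dl^{2\theta-3/k},
\end{gathered}
\end{equation}
where $G$ depends on neither $N$ nor $\dl$.

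Take a $\dl$-net of $[0,m\tau]\times[0,2\pi]^2$ with $O_m(\dl^{-3})$ points. By Lemma~\ref{L:w}(i), the supremum in \eqref{main} is at most a constant times the maximum, over the points $z$ of the net, of $\int f_z\Theta_N$. Here
\[
f_z(z')=\ind_{[0,m\tau)}(t')\,w_{2\dl}(z-z').
\]
By Lemma~\ref{L:w}(iii), $\|f_z\|_{\mathcal M^a}\les\dl^{2\theta}$. Each $f_z$ is supported in $O_m(1)$ dyadic cubes $q_0$ of side $\tau$. All these cubes belong to a family of $O_m(\tau^{-2})$ cubes that does not depend on $\dl$. Let $G$ be the maximum of $G(q_0)$ over this family. The bound on $G$ follows from \eqref{G}. Now apply \eqref{fact} to each pair $(f_z,q_0)$. Taking the maximum of the resulting $O_m(\dl^{-3})$ variables $Y$ costs a factor $O_m(\dl^{-3/k})$ in $L^k(\PP)$. This proves \eqref{main}.

\smallskip
(i) Take $\tau=1$ and $m=T$. Then $[\Theta_N]_T\le G\sum_\dl\dl^{-\theta}Y_{N,\dl}$, and the Cauchy-Schwarz inequality gives the claim.

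\smallskip
(ii) Take $m=1$. By Lemma~\ref{L:w}(ii), the supremum in question is at most $GY$, where $Y=\sum_{\dl\le\tau}Y_{N,\dl}$. We have $\|Y\|_{L^k(\PP)}\les\tau^\theta$. Hence the probability is at most
\[
\PP(G>1)+\PP(Y>c)\les\tau^{1+\kappa}+c^{-k}\tau^{k\theta}\les_c\tau^{1+\kappa}.
\]

\smallskip
(iii) Take $\tau=1$ and $m=T$, and restrict all measures to $D_T$. The variable
\[
\sum_\dl\dl^{-\theta}\max_{N\le\dl^{-64}}Y_{N,\dl}
\]
has $L^k(\PP)$-norm $\les\sum_\dl\dl^{\theta-67/k}<\infty$. So, almost surely and with a random constant,
\begin{equation}\label{smallN}
\sup_{D_T}w_\dl*\Theta_N\les\dl^\theta\qquad\text{for }N\le\dl^{-64}.
\end{equation}

Now let $N>\dl^{-64}$ and $\dl\le\frac14$, and put $N'=(4\dl)^{-64}$. Let $\tilde w_\dl$ be the convolution in $x$ of $w_{2\dl}$ with a standard non-negative mollifier supported in $\{|x|\le\dl\}$. By Lemma~\ref{L:w}(i), $w_\dl\les\tilde w_\dl\les w_{4\dl}$. The spatial derivatives of $\tilde w_\dl$ of order at most two are $O(\dl^{-3})$. By \eqref{smallN} and Lemma~\ref{L:rate}, we have on $D_T$
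\[
w_\dl*\Theta_N\les w_{4\dl}*\Theta_{N'}+\dl^{-3}\|\Theta_N-\Theta_{N'}\|_{L^1_TH^{-2}}\les\dl^\theta+\dl^{-3}\dl^4\les\dl^\theta.
\]
The values $\dl=\frac12,1$ are controlled by the total masses, which are bounded by Lemma~\ref{L:rate}. Finally, the bound passes to the weak limit $\Theta$ because $w_\dl$ is lower semicontinuous.
\end{proof}

\section{Well-posedness}\label{S:wp}

\subsection{A deterministic well-posedness result}
In this subsection, $\Theta_N^\pm$ are arbitrary non-negative continuous functions. Equation \eqref{vN} is a finite system of ordinary differential equations with locally Lipschitz coefficients, so its solution is unique as long as it exists.

\begin{lemma}\label{L:small}
There is $c_0=c_0(\be,\iota_\pm,\chi)>0$ with the following property. If $W*(\ind_{D_\tau}\Theta_N^\pm)\le c_0$ on $D_\tau$ for both signs, then $v_N$ exists on $D_\tau$ and $|v_N|\le1$ there.
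\end{lemma}

\begin{proof}
Recall that $|K|\le W$ and that $\Pi_N$ is uniformly bounded on $C(D_\tau)$. On the unit ball of $C(D_\tau)$, the map $\Phi_N$ is therefore bounded by $Cc_0$ and has Lipschitz constant at most $Cc_0$. For small $c_0$, it is a contraction of this ball.
\end{proof}

\begin{proposition}\label{P:det}
Suppose that $\Theta_N^\pm\to\Theta^\pm$ in $L^1_TH^{-2}$ and that $[\Theta_N^\pm]_T,[\Theta^\pm]_T\le R$ for all $N$.
\begin{enumerate}
\item[(i)] Equation \eqref{v} has at most one bounded Borel solution on $D_T$.
\item[(ii)] If $\liminf_N\|v_N\|_{L^\infty(D_T)}<\infty$, then \eqref{v} has a solution $v\in C(D_T)$. Moreover, the whole sequence $v_N$ converges to $v$ uniformly on $D_T$, and $\vec v_N\to\vec v$ in $C([0,T];\cH^{-\eps})$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A>0$. By Lemma~\ref{L:lin}(ii), there is $\Lambda=\Lambda(A,R,T)$, independent of $N$, such that
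\begin{equation}\label{contr}
\|\Phi(g)-\Phi(g')\|_\Lambda\le\tfrac12\|g-g'\|_\Lambda,\qquad\|\Phi_N(g)-\Phi_N(g')\|_\Lambda\le\tfrac12\|g-g'\|_\Lambda
\end{equation}
whenever $|g|,|g'|\le A$. This proves (i).

If $g_N\to g$ in $C(D_T)$, then $\cN(\Pi_Ng_N;\Theta_N)\to\cN(g;\Theta)$ weakly. By Lemma~\ref{L:lin}(iii),
\begin{equation}\label{cont}
\Phi_N(g_N)\to\Phi(g)\quad\text{in }C(D_T).
\end{equation}
The same holds along subsequences. Under the assumption of (ii), $v_N$ is bounded along a subsequence. By \eqref{vN} and Lemma~\ref{L:lin}(iii), a further subsequence converges in $C(D_T)$. By \eqref{cont}, its limit $v$ solves \eqref{v}.

Now take $A=\|v\|_{L^\infty(D_T)}+1$ in \eqref{contr}. Every function in the ball
\[
\{g\in C(D_T):\|g-v\|_\Lambda\le e^{-\Lambda T}\}
\]
is bounded by $A$. By \eqref{cont}, $\|\Phi_N(v)-v\|_\Lambda\to0$ along the whole sequence. So $\Phi_N$ is a contraction of this ball for all large $N$. Its fixed point is $v_N$, and
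\[
\|v_N-v\|_\Lambda\le2\|\Phi_N(v)-v\|_\Lambda\to0.
\]

Finally, for every $\eps>0$ and all large $N$,
\[
\|\cL v_N(t)\|_{H^{-1-\eps}}\les_{A,\eps}\jb{\Theta_N^+(t)+\Theta_N^-(t),1}.
\]
The right-hand side converges in $L^1([0,T])$, so it is uniformly integrable. By Duhamel's formula, $\vec v_N$ is bounded in $C([0,T];\cH^{-\eps})$, and each of its Fourier coefficients is equicontinuous in time. Hence $\vec v_N$ is relatively compact in $C([0,T];\cH^{-2\eps})$. Its only possible limit is $\vec v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
By Lemma~\ref{L:rate} and Proposition~\ref{P:cone}(iii), the hypotheses of Proposition~\ref{P:det} hold almost surely for every $T>0$. By Lemma~\ref{L:lin}(i), there is a random $\tau>0$ for which Lemma~\ref{L:small} applies to all $N$. Now apply Proposition~\ref{P:det} on $D_\tau$.
\end{proof}

\subsection{Proof of Theorems~\ref{T:global} and~\ref{T:weak}}
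In this subsection the equation is defocusing. We write $\PP_N=\vec\rho_N\otimes\mathbb P$. By Lemma~\ref{L:GMC}, $\PP_N\le C\PP$ uniformly in $N$.

\begin{proof}[Proof of Theorem~\ref{T:global}]
Fix $T\in\N$, a dyadic $\tau$, and $N\ge\tau^{-1}$. For $0\le j<T/\tau$, let $\Psi^j$ solve the linear equation with initial data $\vec u_N(j\tau)$ and noise $\xi(j\tau+\cdot)$. Put $\Theta_N^{j,\pm}=M_N^\pm(\Psi^j)$. Under $\PP_N$, the variable $\vec u_N(j\tau)$ has law $\vec\rho_N$ by Lemma~\ref{L:finite}, and it is independent of the noise after time $j\tau$. Therefore $\Psi^j$ and $\Psi$ have the same law under $\PP_N$.

Let $E_j$ be the event that, for both signs,
\[
\sup_{D_\tau}W*(\ind_{D_\tau}\Theta_N^{j,\pm})\le c_0\qquad\text{and}\qquad[\Theta_N^{j,\pm}]_T\le\tau^{-2}.
\]
By Proposition~\ref{P:cone}(i) and (ii), $\PP_N(E_j^c)\les\tau^{1+\kappa}+\tau^2$.

The function $u_N(j\tau+\cdot)-\Psi^j$ solves \eqref{vN} with $\Theta_N^{j,\pm}$ in place of $\Theta_N^\pm$. On $E_j$, Lemma~\ref{L:small} shows that it is bounded by $1$ on $D_\tau$. Consequently,
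\[
|F_N(u_N(j\tau+t))|\les\Theta_N^{j,+}(t)+\Theta_N^{j,-}(t),\qquad0\le t\le\tau.
\]
We insert these bounds into $v_N=-\Pi_N\cI[F_N(u_N)]$ and apply Lemma~\ref{L:lin}(i) to each of the $T/\tau$ time intervals. On $\bigcap_jE_j$, this gives $\|v_N\|_{L^\infty(D_T)}\le C_T\tau^{-3}$. Hence
\begin{equation}\label{tight}
\PP_N\big(\|v_N\|_{L^\infty(D_T)}>C_T\tau^{-3}\big)\les_T\tau^\kappa+\tau\qquad\text{for all }N\ge\tau^{-1}.
\end{equation}

Since $\PP_N\to\vec\rho\otimes\mathbb P$ in total variation, \eqref{tight} and Fatou's lemma give
\[
(\vec\rho\otimes\mathbb P)\Big(\liminf_{N\to\infty}\|v_N\|_{L^\infty(D_T)}>C_T\tau^{-3}\Big)\les_T\tau^\kappa+\tau.
\]
Letting $\tau\to0$, we see that the lower limit is almost surely finite. The hypotheses of Proposition~\ref{P:det} hold $\vec\rho\otimes\mathbb P$-almost surely, because $\vec\rho\ll\vec\mu_1$. That proposition now gives existence, uniqueness, and convergence on $D_T$ for every $T$.

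For bounded continuous $H$ on $\cH^{-\eps}$, Lemma~\ref{L:finite} gives $\int H(\vec u_N(t))\,d\PP_N=\int H\,d\vec\rho_N$. We pass to the limit using the convergence in total variation and the almost sure convergence of $\vec u_N(t)$. This shows that $\vec u(t)$ has law $\vec\rho$.
\end{proof}

The next proof is a compactness argument of the kind used in \cite{AC,BTT}.

\begin{proof}[Proof of Theorem~\ref{T:weak}]
Let $V_N=\jb{\iota_+M_N^++\iota_-M_N^-,1}$. Then $\|F_N\|_{L^1(\T^2)}\le\be V_N$, and $V_N^2e^{-V_N}$ is bounded. By invariance, $\Pi_NF_N(u_N)$ is bounded in $L^2(\PP_N;L^2([0,T];H^{-1-\eps/2}))$, uniformly in $N$. The map $g\mapsto(\cI g,\partial_t\cI g)$ is compact from $L^2([0,T];H^{-1-\eps/2})$ to $C([0,T];\cH^{-\eps})$, by the argument at the end of the proof of Proposition~\ref{P:det}. So the laws of $\vec v_N$ are tight. The laws of $(\vec\Psi,\cB)$ are tight because $\PP_N\le C\PP$. This proves tightness.

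Let $\mathbf Q$ be a limit point. Stationarity, the marginals, the law of $\cB$, the independence property, and the relation between the two components of $\vec u$ all pass to weak limits. It remains to verify the equation. The measure $F(u(t))$ is well defined because $\vec\rho\ll\vec\mu_1$. For $\varphi\in C_c^\infty((0,\infty)\times\T^2)$ and $R\in\N\cup\{\infty\}$, put
\[
H_R=\jb{\cL u+F_R(u)-\sqrt2\,\partial_t\cB,\varphi},\qquad F_\infty=F.
\]
For finite $R$, this is a continuous function of the path $(\vec u,\cB)$. By \eqref{eqN} and invariance,
\[
\int|H_R(\vec u_N,\cB)|\,d\PP_N\les_\varphi\int\|F_R-\Pi_NF_N\|_{H^{-2}}\,d\mu_1.
\]
By Lemma~\ref{L:GMC}, the last integral converges to $e_R:=\int\|F_R-F\|_{H^{-2}}d\mu_1$ as $N\to\infty$. Hence $\int|H_R|\,d\mathbf Q\les_\varphi e_R$. Since the marginals of $\vec u$ are $\vec\rho\le C\vec\mu_1$, we also have $\int|H_R-H_\infty|\,d\mathbf Q\les_\varphi e_R$. As $e_R\to0$, we get $H_\infty=0$ almost surely. A countable dense family of test functions completes the proof.
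\end{proof}

\section{Ill-posedness}\label{S:ill}

In this section $\be_*^2<\be^2<8\pi$. We put $\eta=(\alpha-2)/3$, so that $0<\eta<1$.

\subsection{Cubes of large mass}

\begin{lemma}\label{L:thick}
Almost surely, the following holds for every dyadic cube $q_0$ with closure in $\{t>0\}$ and every sufficiently small dyadic $\ell$.
\begin{enumerate}
\item[(i)] Every dyadic cube $q\subset q_0$ of side $\ell$ satisfies $\Theta^+(q)\ge\ell^{12}$.
\item[(ii)] Some dyadic cube $q\subset q_0$ of side $\ell$ satisfies $\Theta^+(q)\ge\ell^{1-\eta}$ and $\Theta^-(3q)\le\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many cubes $q_0$, so we fix one. Below, $q$ ranges over its dyadic subcubes of side $\ell$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: comparison with the coarse field.}
For $N\ge\ell^{-1}$ and $y\in[0,1]^3$, let $Z(y)=\be(\Psi_N(z_q+\ell y)-X_q)$. By \eqref{cov1} and \eqref{covX},
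\[
\E[Z(y)Z(y')]=-\ld^2\log\big(|y-y'|+(N\ell)^{-1}\big)+O(1).
\]
In particular,
\[
\ell^{-3-\ld^2/2}e^{-\be X_q}\Theta_N^+(q)\sim\int_{[0,1]^3}e^{Z(y)-\frac12\E Z(y)^2}dy.
\]
By Lemma~\ref{L:mom}, every negative moment of the left-hand side is bounded uniformly in $N$, $\ell$, and $q$. By \eqref{covX}, we also have
\[
\E\big[e^{\be X_q}\Theta_N^-(3q)\big]\les\ell^{3+\ld^2/2},\qquad\E e^{-\be X_q}\les\ell^{-\ld^2/2}.
\]
Along a subsequence, $\Theta_N^\pm\to\Theta^\pm$ weakly almost surely. The limits almost surely do not charge the boundary of a given cube, because their expectation is the Lebesgue measure. By Fatou's lemma, the bounds above hold with $\Theta^\pm$ in place of $\Theta_N^\pm$.

We now use Markov's inequality, a union bound over the $O(\ell^{-3})$ cubes, and the Borel-Cantelli lemma. Almost surely, for all small $\ell$ and all $q$,
\begin{equation}\label{compare}
\Theta^+(q)\ge\ell^{3+\frac{\ld^2}2+\eta}e^{\be X_q},\qquad\Theta^-(3q)\le\ell^{\frac{\ld^2}2-\eta}e^{-\be X_q},\qquad e^{\be X_q}\ge\ell^{4+\frac{\ld^2}2}.
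\end{equation}
Since $7+\ld^2+\eta<12$, this proves (i).

\smallskip\noindent
$\bullet$ \textbf{Step 2: the maximum of the coarse field.}
We need the standard lower bound on the maximum of a log-correlated field, and we derive it from Lemma~\ref{L:mom}. Let $\widetilde X_q=\sqrt{2\pi}X_q$ and $S(b)=\ell^3\sum_qe^{b\widetilde X_q}$. Let $0<b'<b<\sqrt6$. By \eqref{covX}, $\E[\ell^{b'^2/2}S(b')]\les1$. By \eqref{cov1}, Lemma~\ref{L:mom} applies with $d=3$ and $p=-1$ to the piecewise constant field $b\widetilde X_q$ on $q_0$, after rescaling. It gives $\E[(\ell^{b^2/2}S(b))^{-1}]\les_{q_0}1$. By the Borel-Cantelli lemma, almost surely for small $\ell$,
\[
\max_qe^{(b-b')\widetilde X_q}\ge\frac{S(b)}{S(b')}\ge\ell^{-\frac{b^2-b'^2}2+\frac{(b-b')^2}2}=\ell^{-b'(b-b')}.
\]
Taking $b'=\sqrt6-\eta/\ld$, we find a cube $q$ with $e^{\be X_q}\ge\ell^{-\sqrt6\ld+\eta}$. For this cube, \eqref{compare} gives
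\[
\Theta^+(q)\ge\ell^{3-\alpha+2\eta}=\ell^{1-\eta},\qquad\Theta^-(3q)\le\ell^{\alpha+\ld^2-2\eta}\le\ell^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:sharp}}
We work on the event of Lemma~\ref{L:thick}.

\smallskip\noindent
$\bullet$ \textbf{Part (i).}
Suppose that $v$ is a bounded solution on a non-empty open set $O$. Since $\iota_+\ne0$, testing the equation gives a constant $C$ such that
\begin{equation}\label{test}
\jb{\Theta^+,\varphi}\le C\big(\jb{\Theta^-,\varphi}+\|\cL^*\varphi\|_{L^1}\big)\qquad\text{for all }0\le\varphi\in C_c^\infty(O).
\end{equation}
Choose $q_0$ with closure in $O$, and let $q$ be as in Lemma~\ref{L:thick}(ii). Take $\varphi$ with $\ind_q\le\varphi\le\ind_{3q}$ and with derivatives of order at most two of size $O(\ell^{-2})$. Then \eqref{test} gives $\ell^{1-\eta}\les\ell^2+\ell$, which is false for small $\ell$.

\smallskip\noindent
$\bullet$ \textbf{Part (ii).}
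If the claim fails, there are $A,c>0$ such that $\PP(\|v_N\|_{L^\infty(D_T)}\le A)\ge c$ along a subsequence. Passing to a further subsequence, we may assume that $\Theta_N^\pm\to\Theta^\pm$ weakly on $D_T$ almost surely. With probability at least $c$, we have $\|v_N\|_{L^\infty(D_T)}\le A$ for infinitely many of these $N$. For such $N$ and $0\le\varphi\in C_c^\infty((0,T)\times\T^2)$,
\[
\jb{v_N,\cL^*\varphi}=\jb{\cN(\Pi_Nv_N;\Theta_N),\Pi_N\varphi}=\jb{\cN(\Pi_Nv_N;\Theta_N),\varphi}+o(1).
\]
Since $|\Pi_Nv_N|\les A$, letting $N\to\infty$ gives \eqref{test} with $O=(0,T)\times\T^2$. We have just seen that this is impossible.

\smallskip\noindent
$\bullet$ \textbf{Part (iii).}
Suppose that such a solution exists. We may assume that $T\le1$. Then $K\ge0$, so $v\ge0$ holds $\Theta^+$-almost everywhere. Choose $q_0$ with closure in $\{0<t<T\}$. Let $q_1=(t_1,x_1)+[0,\ell_1)^3$ be a cube as in Lemma~\ref{L:thick}(ii), with $\ell_1$ small. Define dyadic cubes by
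\[
q_j=(t_j,x_1)+[0,\ell_j)^3,\qquad\ell_{j+1}=\ell_j/2,\qquad t_{j+1}=t_j+3\ell_j.
\]
They lie in a fixed compact subset of $\{0<t<T\}$. Lemma~\ref{L:thick}(i), applied to finitely many cubes covering this set, gives $\Theta^+(q_j)\ge\ell_j^{12}$ for all $j$ if $\ell_1$ is small.

Put $m_j=\int_{q_j}e^{\be v}d\Theta^+$, so that $m_1\ge\ell_1^{1-\eta}$. If $z\in q_{j+1}$ and $z'\in q_j$, then
\[
|x-x'|\le\sqrt2\,\ell_j<t-t'<4\ell_j.
\]
Hence $K(z-z')\gtrsim\ell_j^{-1}$. By \eqref{v}, there is $c=c(\be,\iota_+)>0$ such that $\be v\ge c\,m_j/\ell_j$ holds $\Theta^+$-almost everywhere on $q_{j+1}$. Therefore
\[
m_{j+1}\ge\ell_{j+1}^{12}\exp(c\,m_j/\ell_j).
\]
Take $\ell_1$ so small that $(\ell/2)^{13}\exp(c\ell^{-\eta})\ge1$ for all $\ell\le\ell_1$. Then $m_j\ge\ell_j^{1-\eta}$ implies $m_{j+1}\ge\ell_{j+1}^{-1}\ge\ell_{j+1}^{1-\eta}$. By induction, $m_j\to\infty$. This contradicts $e^{\be v}\in L^1(D_T,\Theta^+)$ and completes the proof. \qed

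\end{document}
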